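# The exact set of well-posed data for Camassa–Holm type equations in $B^s_{p,\infty}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized Camassa–Holm–Novikov equation is known to be ill-posed in $B^s_{p,\infty}(\mathbb R)$ through explicit examples. We determine all data at which its solution map is continuous. At every nonzero time in the lifespan, the size of the discontinuity is comparable to an explicit seminorm of the datum. The kernel of this seminorm is the largest subspace, among those containing the test functions, in which the equation is well-posed. For $p<\infty$ it is strictly larger than the little Besov space, and it depends on the degree of the nonlinearity. We also show that, for an open dense set of data, the solution is discontinuous at every time. The results hold for $s>1+1/p$, and the continuity criterion and generic discontinuity extend to Lipschitz data for all $s>1$.

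## 1. Introduction

Let $k\ge1$ be an integer, and let $P,Q$ be real homogeneous polynomials of degree $k+1$ in two variables, possibly zero. We study
$$
u_t+u^ku_x=F(u):=-\partial_x(1-\partial_x^2)^{-1}P(u,u_x)-(1-\partial_x^2)^{-1}Q(u,u_x),\qquad u(0)=u_0, \tag{1}
$$
on the line. The choice
$$
P=\tfrac{2k-1}{2}u^{k-1}u_x^2+u^{k+1},\qquad Q=\tfrac{k-1}{2}u^{k-2}u_x^3
$$
gives the generalized Camassa–Holm–Novikov (gCHN) equation [1]. This is the Camassa–Holm equation for $k=1$ and the Novikov equation for $k=2$. The class (1) also contains the Degasperis–Procesi, $b$-family and Burgers equations.

### Previous results

Improving on [10], Li, Yu and Zhu [11] proved the following for gCHN. If $1\le p\le\infty$ and $s>\max\{3/2,1+1/p\}$, there is a datum $u_0\in B^s_{p,\infty}$ with
$$
\limsup_{t\to0^+}\|u(t)-u_0\|_{B^s_{p,\infty}}>0. \tag{2}
$$
Yu, Li and Zhu [16] extended this to $s>1+1/p$ for the Camassa–Holm equation.

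Li and Yu [9] proved that the solution map into $L^\infty_TB^s_{p,\infty}$ is discontinuous for the Euler equations and, when $s>1+1/p$, for a class of equations $u_t+uu_x=F(u)$. Each of these results uses a specially constructed datum and a sequence of times tending to zero.

At lower regularity, Danchin [4] used peakons to prove discontinuous dependence in $B^{3/2}_{2,\infty}$. Norm inflation at and below $s=1+1/p$ is proved for several equations of the form (1) in [7, 8].

For the Euler equations, discontinuity in time in $B^s_{p,\infty}$ goes back to Cheskidov and Shvydkoy [3]. Misiołek and Yoneda [14] showed that continuous dependence fails in Hölder spaces and holds in little Hölder spaces; see also [13].

### New results

We use the dyadic blocks $\Delta_{-1}=\chi(D)$ and $\Delta_j=\varphi(2^{-j}D)$, $j\ge0$, of [2]. Here $\chi$ is supported in $|\zeta|\le4/3$ and $\varphi$ in $3/4\le|\zeta|\le8/3$. We put $\Delta_j=0$ for $j\le-2$. Throughout,
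$$
s>1,\qquad 1\le p\le\infty,\qquad B=B^s_{p,\infty},\qquad W=W^{1,\infty},\qquad X=B\cap W,
$$
and $\|f\|_B=\sup_j2^{js}\|\Delta_jf\|_p$. **If $s>1+1/p$, then $X=B$ with equivalent norms.**

Every $u_0\in X$ has a unique maximal solution $u(t)=S_tu_0$ that is locally bounded in $X$. It is defined on an open interval $I(u_0)\ni0$ (Proposition 6).

For an integer $K\ge1$ set
$$
N_K(g)=\sup\big\{\|g\|_{L^p(A)}:\ A\text{ is a union of at most }K\text{ intervals of length }1\big\}.
$$
Let $K_j(\varepsilon)=\lceil\varepsilon2^{jp/k}\rceil$ if $p<\infty$, and $K_j(\varepsilon)=1$ if $p=\infty$. Define
$$
D_\varepsilon(f)=\limsup_{j\to\infty}2^{js}N_{K_j(\varepsilon)}(\Delta_jf),\qquad
D(f)=\lim_{\varepsilon\downarrow0}D_\varepsilon(f),\qquad
Y_k=\{f\in X:D(f)=0\}.
$$
The limit is monotone. The function $D$ is a seminorm with $D\le\|\cdot\|_B$, so $Y_k$ is a closed subspace of $X$.

**Theorem 1 (dependence on the data).** *Let $u_0\in X$ and $t\in I(u_0)$.*

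*(a) If $t\ne0$, then*
$$
D(u(t))\ \le\ \limsup_{v_0\to u_0\text{ in }X}\|S_tv_0-S_tu_0\|_B\ \le\ 2D(u(t)).
$$
*The lower bound remains true if $v_0$ is restricted to $\mathbb Ru_0+C_c^\infty$.*

*(b) For every $t\in I(u_0)$, including $t=0$,*
$$
\limsup_{(\tau,v_0)\to(t,u_0)}\|S_\tau v_0-S_tu_0\|_B\le2D(u(t)).
$$

*(c) On each compact subinterval of $I(u_0)$ there is $C$ such that $C^{-1}D(u_0)\le D(u(t))\le CD(u_0)$.*

*In particular, for each nonzero $t\in I(u_0)$, the map $S_t$ from $X$ to $B$ is continuous at $u_0$ if and only if $u_0\in Y_k$.*

Write $b^s_{p,\infty}=\{f\in B:2^{js}\|\Delta_jf\|_p\to0\}$ for the little Besov space.

**Corollary 2 (the maximal space of well-posedness).** *Let $s>1+1/p$.*

*(a) Equation (1) is locally well-posed in $Y_k$ in the sense of Hadamard. Precisely, let $u_0\in Y_k$ and let $I\subset I(u_0)$ be a compact interval. Then $u\in C(I;Y_k)$, and the solution map is continuous from a neighbourhood of $u_0$ in $Y_k$ to $C(I;Y_k)$.*

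*(b) Let $Z$ be a linear subspace with $C_c^\infty\subset Z\subset B$. If (1) is locally well-posed in $(Z,\|\cdot\|_B)$, then $Z\subset Y_k$.*

*(c) If $p=\infty$, then $Y_k=b^s_{\infty,\infty}$. If $p<\infty$, then*
$$
b^s_{p,\infty}\subsetneq Y_1\subsetneq Y_2\subsetneq\cdots\subsetneq B^s_{p,\infty}.
$$
*In both cases $B\setminus Y_k$ is open and dense.*

For example, when $p<\infty$ there are data at which the Novikov solution map is continuous and the Camassa–Holm solution map is not.

To describe regularity in time, put
$$
E(f)=\sup_{\rho>0}\ \limsup_{j\to\infty}2^{js}\|\Delta_jf\|_{L^p(\{|f|>\rho\})}.
$$

**Theorem 3 (discontinuity at every time).** *For every $u_0\in X$,*
$$
\operatorname*{ess\,liminf}_{\tau\to0}\|u(\tau)-u_0\|_B\ge E(u_0).
$$
*For each compact interval $I\subset I(u_0)$ there is $c>0$ such that*
$$
\operatorname*{ess\,liminf}_{\tau\to t}\|u(\tau)-u(t)\|_B\ge cE(u_0)\qquad\text{for all }t\in I.
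$$
*The set $\mathcal G=\{E>0\}$ is open and dense in $X$. For $u_0\in\mathcal G$, the map $u:I(u_0)\to B$ is neither left nor right continuous at any time, and it is not strongly measurable on any interval.*

The datum of [11] belongs to $\mathcal G$. Theorem 3 therefore improves (2) in four ways:

- one datum is replaced by an open dense set;
- the initial time is replaced by every time;
- the upper limit is replaced by an essential lower limit;
- the range of indices becomes $s>1$.

The condition in Theorem 1 is necessary and sufficient. In Theorem 3 we claim only sufficiency; Remark 10 shows that the two kinds of continuity are not equivalent.

### Method

The solution depends analytically on the data in Lagrangian variables. For the Lagrangian approach to Camassa–Holm at low regularity see [5, 12, 15], and for analyticity of the flow in time see [6]. Two nearby solutions then differ, up to a small error, by a displacement of their dyadic blocks. A short-time form of this idea appears in [9].

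A perturbation of height $2^{-j/k}$ suffices to displace the $j$th block by a wavelength. If the perturbation is small in $X$, it can have this height on only $o(2^{jp/k})$ unit intervals. This explains the definition of $D$. To obtain lower bounds for arbitrary data and times, we average over perturbations, and we use analytic continuation from the zero solution to show that the displacement does not degenerate.

Besides basic Littlewood–Paley theory and ODE theory in Banach spaces, we use the following standard estimates [2, §2.8]. For $\sigma>0$ and smooth $\Gamma$ with $\Gamma(0)=0$,
$$
\begin{aligned}
\|fg\|_{B^\sigma_{p,\infty}}&\le C\big(\|f\|_\infty\|g\|_{B^\sigma_{p,\infty}}+\|g\|_\infty\|f\|_{B^\sigma_{p,\infty}}\big),\\
\|\Gamma(f)\|_{B^\sigma_{p,\infty}}&\le C(\Gamma,\|f\|_\infty)\,\|f\|_{B^\sigma_{p,\infty}}.
\end{aligned} \tag{3}
$$

## 2. Localized Littlewood–Paley estimates

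A *gauge* is a functional $N(g)=\sup_{w\in\mathcal W}\|wg\|_p$, where $\mathcal W$ is a family of measurable weights with $0\le w\le2$. A gauge is monotone in $|g|$ and satisfies Minkowski's integral inequality. We call it *$j$-admissible* if
$$
N(g(\cdot+z))\le(1+2^j|z|)N(g)\qquad\text{for all }z\in\mathbb R,\ g\in L^p.
$$
The norms $\|\cdot\|_p$ and $N_K$ are $j$-admissible for every $j$. A $j$-admissible gauge satisfies
$$
N(\kappa*g)\le N(g)\int(1+2^j|z|)|\kappa(z)|\,dz. \tag{4}
$$
Hence, for any fixed $n$ and all $l\ge j-n$,
$$
N(\Delta_lg)\le CN(g),\qquad N(\Delta_lg')\le C2^lN(\Delta_lg).
$$

Write $R_j(w,f)=w\Delta_jf'-\Delta_j(wf')$ and $\Delta_{<l}=\sum_{i<l}\Delta_i$.

**Lemma 4.** *There are an integer $n_1=n_1(k)$ and a constant $C$ such that, for every $j$-admissible gauge $N$ and all $w,f,u\in X$,*
$$
N(R_j(w,f))\le C\sum_{l\ge j-3}\big(\|w'\|_\infty N(\Delta_lf)+\|f'\|_\infty N(\Delta_lw)\big)\qquad(j\ge-1), \tag{5}
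$$
$$
N\big(R_j(u^k,u)+\Delta_jF(u)\big)\le C\|u\|_W^k\sum_{l\ge j-n_1}2^{l-j}N(\Delta_lu)\qquad(j\ge n_1). \tag{6}
$$

*Proof.* Split $w=w_1+w_2$ with $w_1=\Delta_{<j-3}w$. Each of the two terms of $R_j(w_2,f)$ has gauge at most
$$
C\|f'\|_\infty N(w_2)\le C\|f'\|_\infty\sum_{l\ge j-3}N(\Delta_lw).
$$
The spectrum of $w_1$ lies in $|\zeta|\le2^j/6$. So, with $\tilde f=\sum_{|l-j|\le2}\Delta_lf$ and $\kappa_j$ the kernel of $\Delta_j$,
$$
R_j(w_1,f)(x)=R_j(w_1,\tilde f)(x)=\int\kappa_j(z)\big(w_1(x)-w_1(x-z)\big)\tilde f'(x-z)\,dz.
$$
By (4), its gauge is at most $C\|w'\|_\infty2^{-j}N(\tilde f')$. This proves (5).

Choose $n_0$ with $\frac43(k+1)2^{-n_0}<\frac34$, and put $n_1=n_0+3$. Let $j\ge n_1$, $l\ge j-3$, $n\le k+1$ and $g_1,\dots,g_n\in\{u,u'\}$. Then $\Delta_l\big(\prod_i\Delta_{<l-n_0}g_i\big)=0$. Subtracting this product and telescoping gives
$$
N\big(\Delta_l(g_1\cdots g_n)\big)\le C\|u\|_W^{n-1}\sum_i\sum_{l'\ge l-n_0}N(\Delta_{l'}g_i). \tag{7}
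$$
In particular,
$$
\sum_{l\ge j-3}N(\Delta_l(u^k))\le C\|u\|_W^{k-1}\sum_{l'\ge j-n_1}(l'-j+n_1+1)N(\Delta_{l'}u).
$$
Together with (5), this bounds the first term in (6). For the second term, (4) gives
$$
N(\Delta_jF(u))\le C2^{-j}\big(N(\Delta_jP(u,u'))+N(\Delta_jQ(u,u'))\big).
$$
Now apply (7) and $N(\Delta_{l'}u')\le C2^{l'}N(\Delta_{l'}u)$. ∎

**Lemma 5.** *Let $\psi=\mathrm{id}+h$, where $\|h\|_X\le M$ and $\psi'\ge1/M$. For $f\in X$,*
$$
\|f\circ\psi\|_X+\|f\circ\psi^{-1}\|_X\le C_M\|f\|_X, \tag{8}
$$
$$
\sup_j2^{js}\big\|\big(\Delta_j(f\circ\psi^{-1})\big)\circ\psi-\Delta_jf\big\|_p\le C_M\|h\|_X\|f\|_X. \tag{9}
$$

*Proof.* The bounds in $W$ are clear. Suppose first that $f$, $h$ and all their derivatives belong to $L^p\cap L^\infty$. For $0\le\theta\le1$ put
$$
\psi_\theta=\mathrm{id}+\theta h,\qquad f_\theta=f\circ\psi_\theta^{-1},\qquad h_\theta=h\circ\psi_\theta^{-1}.
$$
The maps $\psi_\theta$ are uniformly bi-Lipschitz, and $\partial_\theta f_\theta+h_\theta f_\theta'=0$. Therefore
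$$
(\Delta_jf_\theta)\circ\psi_\theta-\Delta_jf=\int_0^\theta R_j(h_\sigma,f_\sigma)\circ\psi_\sigma\,d\sigma.
$$
By (5), the $L^p$ norm of the right side is at most
$$
C_M2^{-js}\int_0^\theta\big(\|h'\|_\infty\|f_\sigma\|_B+\|f'\|_\infty\|h_\sigma\|_B\big)\,d\sigma.
$$
Taking $f=h$ and applying Gronwall's lemma gives $\|h_\theta\|_B\le C_M\|h\|_B$. A second application gives $\|f_\theta\|_B\le C_M\|f\|_X$, and (9) follows.

In general, mollify $f$ and $h$. This preserves the hypotheses and does not increase the norms. The mollified versions of $f$, $\psi$ and $\psi^{-1}$ converge uniformly, so the estimates pass to the limit by Fatou's lemma.

Finally, $\psi^{-1}=\mathrm{id}-h\circ\psi^{-1}$ satisfies the hypotheses with a larger $M$. This gives the bound for $f\circ\psi$. ∎

## 3. The Lagrangian flow

A *solution* of (1) is a function that satisfies (1) almost everywhere and that, on compact time intervals, is Lipschitz in $(t,x)$ and bounded in $X$. Every distributional solution bounded in $X$ is of this kind, since the equation bounds $u_t$.

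Let $q_t=\mathrm{id}+\xi(t;u_0)$ be the flow of $u^k$, and put $U(t;u_0)=u(t)\circ q_t$. We write $W_{\mathbb C}$ for the complexification of $W$.

**Proposition 6.** *Every $u_0\in X$ has a unique maximal solution, defined on an open interval $I(u_0)$. Let $I\subset I(u_0)$ be a compact interval containing $0$.*

*(i) For $v_0$ near $u_0$ in $X$, we have $I\subset I(v_0)$, and $1+\xi'(t;v_0)\ge c>0$ on $I$. The map $v_0\mapsto(\xi,U)\in C^1(I;X^2)$ is Lipschitz near $u_0$.*

*(ii) If $\mu\in\mathbb R$ and $\mu^kt\in I(u_0)$, then $t\in I(\mu u_0)$ and $\xi(t;\mu u_0)=\xi(\mu^kt;u_0)$.*

*(iii) The map $t\mapsto U(t;u_0)$ has a bounded holomorphic $W_{\mathbb C}$-valued extension to a complex neighbourhood of $I$.*

*(iv) For each $t\in I(u_0)$ there is $r_0>0$ such that $v\mapsto\xi(t;v)$ has a bounded holomorphic $W_{\mathbb C}$-valued extension to the $r_0$-neighbourhood in $W_{\mathbb C}$ of the segment $\{\mu u_0:0\le\mu\le1\}$.*

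*Proof.* Let $T_\pm=(1\pm\partial_x)^{-1}$, that is,
$$
T_+g(x)=\int_{-\infty}^xe^{z-x}g(z)\,dz,\qquad T_-g(x)=\int_x^\infty e^{x-z}g(z)\,dz.
$$
Then $F(u)=\sum_\pm T_\pm H_\pm(u,u_x)$ with $H_\pm=\frac12(\pm P-Q)$. A change of variables gives
$$
(T_\pm g)\circ q=e^{\mp\xi}T_\pm\big(e^{\pm\xi}q'\,(g\circ q)\big).
$$
The Lagrangian form of (1) is therefore
$$
\dot\xi=U^k,\qquad
\dot U=\sum_\pm e^{\mp\xi}T_\pm\Big[e^{\pm\xi}(1+\xi')H_\pm\Big(U,\frac{U'}{1+\xi'}\Big)\Big], \tag{10}
$$
with $(\xi,U)(0)=(0,u_0)$.

The spaces $W$ and $L^\infty$ are Banach algebras. The operators $T_\pm:L^\infty\to W$ are bounded, because $\partial_xT_\pm=\pm(1-T_\pm)$. Hence the vector field $\mathcal V$ in (10) is holomorphic on the open set
$$
\{(\xi,U)\in W_{\mathbb C}^2:\ \operatorname{ess\,inf}\operatorname{Re}(1+\xi')>0\}.
$$
Let $I(u_0)$ be the maximal real existence interval for this ODE.

By homogeneity, $(\xi(\mu^kt),\mu U(\mu^kt))$ is again a solution. This proves (ii). Solutions of a holomorphic ODE are analytic in time, which gives (iii). The time-$t$ map is holomorphic and locally bounded on its open domain. By (ii) this domain contains the segment in (iv), and compactness of the segment gives (iv).

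Next let $\mathcal A=B^{s-1}_{p,\infty}\cap L^\infty$, so that $\|f\|_X\simeq\|f\|_{\mathcal A}+\|f'\|_{\mathcal A}$. The operators $T_\pm:\mathcal A\to X$ are bounded. By (3), $\mathcal A$ and $X$ are Banach algebras, and $1+\xi'$ is invertible in $\mathbb R+\mathcal A$ whenever $\xi\in X$ and $\operatorname{ess\,inf}(1+\xi')>0$. Thus $\mathcal V$ is real analytic on the corresponding open subset of $X^2$. The estimates (3) also give
$$
\|\mathcal V(\xi,U)\|_{X^2}\le C_M\|(\xi,U)\|_{X^2}\quad\text{if }\|(\xi,U)\|_{W^2}\le M\text{ and }1+\xi'\ge1/M.
$$
By Gronwall's lemma, the solution in $X^2$ exists on all of $I(u_0)$. Standard dependence on initial values gives (i).

Set $u(t)=U(t)\circ q_t^{-1}$. It is locally bounded in $X$ by (8). The map $(t,x)\mapsto(t,q_t(x))$ is bi-Lipschitz on compact time intervals, so the chain rule shows that $u$ solves (1).

Conversely, let $u$ be any solution. Its flow is bi-Lipschitz, and the associated pair $(\xi,U)$ satisfies the time-integrated form of (10) pointwise in $x$. The integrand is locally bounded in $W^2$. Hence $(\xi,U)$ is locally Lipschitz in time with values in $W^2$, and so it solves the ODE in $W^2$. This proves uniqueness and maximality. ∎

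From now on, constants may depend on $u_0$ and on a fixed compact time interval.

**Proposition 7 (comparison formula).** *Fix $u_0\in X$ and $t\in I(u_0)$. Put $f=u(t)$ and $g_j=\Delta_jf$. Suppose that $|\tau-t|+\|v_0-u_0\|_X\le\delta$ with $\delta$ small, and set*
$$
h=\big(\xi(\tau;v_0)-\xi(t;u_0)\big)\circ q_t^{-1},\qquad\psi=\mathrm{id}+h.
$$
*Then $\|h\|_X\le C\delta$, and*
$$
\Big|\,\|S_\tau v_0-S_tu_0\|_B-\sup_j2^{js}\|g_j\circ\psi-g_j\|_p\Big|\le C\delta. \tag{11}
$$

*Proof.* The bound on $h$ follows from Proposition 6(i) and (8). Let $\tilde q=\mathrm{id}+\xi(\tau;v_0)$, so that $\psi=\tilde q\circ q_t^{-1}$. Then
$$
S_\tau v_0=f\circ\psi^{-1}+\big(U(\tau;v_0)-U(t;u_0)\big)\circ\tilde q^{-1}.
$$
The last term is $O(\delta)$ in $X$. By (9),
$$
\big(\Delta_j(f\circ\psi^{-1}-f)\big)\circ\psi=g_j-g_j\circ\psi+O_{L^p}(\delta2^{-js}).
$$
Composition with $\psi$ changes $L^p$ norms by a factor $1+O(\delta)$, so (11) follows. ∎

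## 4. Propagation of $D$ and $E$

For $\rho>0$ define
$$
e_\rho(t)=\limsup_{j\to\infty}2^{js}\|\Delta_ju(t)\|_{L^p(q_t(\{|u_0|>\rho\}))},\qquad e(t)=\sup_{\rho>0}e_\rho(t).
$$
Note that $e(0)=E(u_0)$.

**Proposition 8.** *Let $I\subset I(u_0)$ be a compact interval containing $0$. There is $C$ such that, for $t,t'\in I$,*
$$
D(u(t))\le CD(u(t')),\qquad E(u_0)\le Ce(t).
$$
*In particular, Theorem 1(c) holds.*

*Proof.* We use two families of gauges. The first is $N_{j,t}=N_{K_j(\varepsilon)}$. The second is
$$
N_{j,t}(g)=\|(\alpha+w_0\circ q_t^{-1})g\|_p,\qquad w_0=\min\{1,(|u_0|/\rho-1)_+\},\qquad0<\alpha\le1.
$$
Both families have the following properties, with $C$ independent of $\varepsilon,\alpha,\rho$.

1. For large $j$, the gauge $N_{j,t}$ is $j$-admissible for all $t\in I$. In the second family it suffices that $\alpha2^j$ exceed the Lipschitz constants of the weights.
2. We have $N_{j,t}\le CN_{l,t}$ for $l\ge j-n_1$. In the first family this follows from $K_j(\varepsilon)\le CK_l(\varepsilon)$ and $N_{mK}\le mN_K$.
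3. We have $N_{j,t}(g\circ q_\sigma\circ q_t^{-1})\le CN_{j,\sigma}(g)$ for $t,\sigma\in I$. Indeed, the maps $q_\sigma\circ q_t^{-1}$ are uniformly bi-Lipschitz. They send unit intervals to intervals of bounded length, and they transport the weights of the second family.

Along the flow,
$$
\partial_t\big((\Delta_ju)\circ q_t\big)=\big(R_j(u^k,u)+\Delta_jF(u)\big)\circ q_t.
$$
Integrate from $t'$ to $t$, compose with $q_t^{-1}$, and apply properties 1–3 and (6). With $b_j(t)=2^{js}N_{j,t}(\Delta_ju(t))$, we obtain for large $j$
$$
b_j(t)\le Cb_j(t')+C\Big|\int_{t'}^t\sum_{i\ge-n_1}2^{-i(s-1)}b_{j+i}(\sigma)\,d\sigma\Big|.
$$

The functions $b_j$ are uniformly bounded. They are continuous, since (1) shows that $u$ is Lipschitz in time with values in $L^p$. As $s>1$, Fatou's lemma applies and gives, for $b=\limsup_jb_j$,
$$
b(t)\le Cb(t')+C\Big|\int_{t'}^tb(\sigma)\,d\sigma\Big|.
$$
By Gronwall's lemma, $b(t)\le Cb(t')$ for all $t,t'\in I$.

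For the first family this says $D_\varepsilon(u(t))\le CD_\varepsilon(u(t'))$, and we let $\varepsilon\to0$. For the second family it gives
$$
e_{2\rho}(0)\le b(0)\le Cb(t)\le C\big(e_\rho(t)+\alpha\|u(t)\|_B\big).
$$
Let $\alpha\to0$ and take the supremum over $\rho$. ∎

## 5. The upper bound in Theorem 1

We prove (b), which contains the upper bound in (a). We use the notation of Proposition 7, with $\delta$ so small that $\|h'\|_\infty\le1/2$. We have
$$
g_j\circ\psi-g_j=h\int_0^1g_j'\circ(\mathrm{id}+\theta h)\,d\theta. \tag{12}
$$
By Bernstein's inequality, every measurable set $A$ satisfies
$$
2^{js}\|g_j\circ\psi-g_j\|_{L^p(A)}\le C2^j\sup_A|h|. \tag{13}
$$
So, for each fixed $j$, the corresponding term in (11) tends to $0$ as $\delta\to0$. If $p=\infty$, we also have $\|g_j\circ\psi-g_j\|_\infty\le2\|g_j\|_\infty$, and (b) follows.

Now let $p<\infty$. For $r>0$ put
$$
[g]_r=\Big(\sum_{n\in\mathbb Z}\sup_{[n,n+1]}|g|^r\Big)^{1/r}.
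$$
Then $[g]_p\le C\|g\|_{W^{1,p}}\le C\|g\|_X$. Let $I\subset I(u_0)$ be a compact interval containing $0$ and a neighbourhood of $t$. For $G\in C^1(I;X)$, the inequality $\sup_I|G|\le|G(0)|+\int_I|\dot G|$ gives
$$
\big[\sup\nolimits_I|G|\big]_p\le C\|G\|_{C^1(I;X)}.
$$

Write $U=U(\cdot\,;u_0)$ and $V=U(\cdot\,;v_0)$. By Proposition 6(i), the functions
$$
a=\sup_I|U-V|,\qquad b=\sup_I(|U|+|V|)
$$
satisfy $[a]_p\le C\delta$ and $[b]_p\le C$. Since $\dot\xi=U^k$,
$$
|\xi(\tau;v_0)-\xi(t;u_0)|\le(\delta b+k|I|a)\,b^{k-1}.
$$
We apply Hölder's inequality and use that $q_t^{-1}$ moves points by a bounded distance. This yields
$$
[h]_{p/k}\le C\delta. \tag{14}
$$

Let $A_j$ be the union of the intervals $[n,n+1]$ on which $\sup|h|>\sqrt\delta\,2^{-j}$. By (14), there are at most $(C\sqrt\delta)^{p/k}2^{jp/k}$ such intervals. The set $\psi(A_j)$ is covered by twice as many unit intervals.

Fix $\varepsilon>0$. If $\delta$ is small, both numbers are at most $K_j(\varepsilon)$ for every $j$. Using the triangle inequality on $A_j$ and (13) on its complement, we get
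$$
2^{js}\|g_j\circ\psi-g_j\|_p\le(2+C\delta)\,2^{js}N_{K_j(\varepsilon)}(g_j)+C\sqrt\delta.
$$
We use this for $j\ge j_0$, and (13) for $j<j_0$. By (11), the upper limit in (b) is at most
$$
2\sup_{j\ge j_0}2^{js}N_{K_j(\varepsilon)}(g_j).
$$
Let $j_0\to\infty$ and then $\varepsilon\to0$. ∎

## 6. The lower bound in Theorem 1

A single displacement can leave an oscillating function almost unchanged, for instance if it is a multiple of the period. The next lemma shows that this does not happen on average along a nondegenerate analytic family. We write $\langle\cdot\rangle_J$ for the mean over $J$.

**Lemma 9.** *Let $\Omega\subset\mathbb C$ be open and connected, and let $J\subset\Omega\cap\mathbb R$ be a compact interval of positive length. Let $\mathcal F$ be a uniformly bounded family of holomorphic functions on $\Omega$ in which no sequence converges locally uniformly to $0$. For each $\eta\in(0,1)$ there are $\gamma>0$ and $C_\eta$, depending only on $\eta,\Omega,J,\mathcal F$, with the following properties.*

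*(a) Every $\Theta\in\mathcal F$ satisfies $|\{\theta\in J:|\Theta(\theta)|<\gamma\}|\le\eta|J|$.*

*(b) Suppose that $\Psi:J\to\mathbb R$ satisfies $\Psi'=m\Theta$ with $m>0$ and $\Theta\in\mathcal F$. Then for all $G\in C^1(\mathbb R)$ and $a\in\mathbb R$,*
$$
(1-\eta)|a|\le\big\langle|G'\circ\Psi-a|\big\rangle_J+\frac{C_\eta}{m}\big\langle|G\circ\Psi|\big\rangle_J.
$$

*Proof.* If (a) fails, there are $\Theta_n\in\mathcal F$ with $|\Theta_n|<1/n$ on a subset of $J$ of measure greater than $\eta|J|$. By Montel's theorem, a subsequence converges locally uniformly to some $\Theta\not\equiv0$. The zero set of $\Theta$ in $J$ then has measure at least $\eta|J|$, which is impossible.

For (b), take $\gamma$ from (a) with $\eta/2$ in place of $\eta$. Choose smooth functions $\beta_0,\beta_1$ with values in $[0,1]$ such that:

- $\beta_0$ is supported in the interior of $J$ and $\langle\beta_0\rangle_J\ge1-\eta/2$;
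- $\beta_1=0$ on $[-\frac12,\frac12]$ and $\beta_1=1$ outside $(-1,1)$.

Put $\omega=\beta_0\cdot\beta_1(\Theta/\gamma)$. Then $\langle\omega\rangle_J\ge1-\eta$. Cauchy's estimates bound $\Theta'$ on $J$ uniformly over $\mathcal F$, so $|(\omega/\Theta)'|\le C_\eta$. Integration by parts gives
$$
\langle\omega\,G'\circ\Psi\rangle_J=-\frac1m\big\langle(\omega/\Theta)'\,G\circ\Psi\big\rangle_J.
$$
The claim follows from $a\langle\omega\rangle_J=\langle\omega(a-G'\circ\Psi)\rangle_J+\langle\omega\,G'\circ\Psi\rangle_J$. ∎

Fix $t\in I(u_0)$ with $t\ne0$, and keep the notation $f=u(t)$, $g_j=\Delta_jf$. For $j\ge0$, let $G_j$ be the primitive of $g_j$ whose spectrum lies in the same annulus. Then
$$
\|G_j\|_p\le C2^{-j}\|g_j\|_p\le C2^{-j(s+1)}. \tag{15}
$$
Fix small numbers $\delta,\eta>0$.

**Step 1: the perturbations.** Let $A$ be a union of at most $K$ unit intervals. Since $q_t-\mathrm{id}$ is bounded, $q_t^{-1}(A)$ is covered by $CK$ unit intervals.

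Fix a partition of unity $\sum_n\beta(\cdot-n)=1$ with $\beta\in C_c^\infty$. Let $\phi_A$ be the sum of those terms whose supports meet $q_t^{-1}(A)$. Then $\phi_A\in C_c^\infty$, and
$$
\phi_A=1\text{ on }q_t^{-1}(A),\qquad\|\phi_A\|_W\le C_0,\qquad\|\phi_A\|_X\le C_0K^{1/p}, \tag{16}
$$
where $C_0$ is independent of $A$ and $K$. The last bound follows from $W^{n,p}\subset B$ for an integer $n>s$. We shall use the data $\mu u_0+\lambda\phi_A$.

**Step 2: nondegeneracy.** For $y\in A$, put $x=q_t^{-1}(y)$ and
$$
\Phi(\mu,\lambda)=\xi(t;\mu u_0+\lambda\phi_A)(x)=\sum_{i\ge0}a_i(\mu)\lambda^i.
$$
By Proposition 6(iv) and the $W$ bound in (16), $\Phi$ is holomorphic and bounded by some $M$ on $\Omega\times\{|\lambda|<r\}$, where $\Omega$ is a connected complex neighbourhood of $[0,1]$. Here $\Omega$, $r$ and $M$ are independent of $A$ and $y$. In particular, $|a_i|\le Mr^{-i}$ on $\Omega$.

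For small real $\lambda$, Proposition 6(ii) and $\phi_A(x)=1$ give
$$
\Phi(0,\lambda)=\xi(\lambda^kt;\phi_A)(x)=t\lambda^k+O(\lambda^{2k}).
$$
Hence $a_k(0)=t\ne0$. Lemma 9(a) therefore applies to the family of all the functions $a_k$, as $A$ and $y$ vary. It gives $\gamma=\gamma(\delta,\eta)>0$, independent of $A$ and $y$, such that
$$
|a_k(\mu)|\ge\gamma \tag{17}
$$
for all $\mu\in[1-\delta,1]$ outside a set of measure at most $\eta\delta$. This exceptional set may depend on $A$ and $y$.

**Step 3: averaging.** Suppose that $\mu\in[1-\delta,1]$ satisfies (17). For $0<\Lambda\le r/4$ put
$$
\Psi(\theta)=x+\Phi(\mu,\Lambda\theta),\qquad m=\max_{1\le i\le k}|a_i(\mu)|\Lambda^i\ge\gamma\Lambda^k.
$$
On the disc $|\theta|<2$, the terms with $i>k$ contribute at most $C\Lambda^{k+1}$ to $\Psi'$. This is at most $m$ if $\Lambda\le\Lambda_0$, where $\Lambda_0$ depends only on $\gamma,M,r,k$.

For such $\Lambda$, the function $\Psi'/m$ is holomorphic on the disc and bounded by $k2^k+1$. Moreover, one of its first $k$ Taylor coefficients has modulus at least $1$. The family of all functions with these properties depends only on $k$, and it satisfies the hypotheses of Lemma 9.

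Let $\psi_{\mu,\theta}=\big(\mathrm{id}+\xi(t;\mu u_0+\theta\Lambda\phi_A)\big)\circ q_t^{-1}$, so that $\psi_{\mu,\theta}(y)=\Psi(\theta)$. Apply Lemma 9(b) with $J=[0,1]$, $G=G_j$ and $a=g_j(y)$. Then integrate over those $\mu$ that satisfy (17). For every $y\in A$ we obtain
$$
(1-\eta)^2|g_j(y)|\le\big\langle|g_j(\psi_{\mu,\theta}(y))-g_j(y)|\big\rangle+\frac{C_\eta}{\gamma\Lambda^k}\big\langle|G_j(\psi_{\mu,\theta}(y))|\big\rangle. \tag{18}
$$
Here $\langle\cdot\rangle$ is the mean over the whole rectangle $(\mu,\theta)\in[1-\delta,1]\times[0,1]$.

**Step 4: choice of parameters.** Choose $L$ with $C_\eta/(\gamma L^k)\le\eta$, and put $\Lambda_j=L2^{-j/k}$. If $p<\infty$, choose $\varepsilon>0$ with $C_0L\varepsilon^{1/p}\le\delta/2$. If $p=\infty$, take $\varepsilon=1$.

Choose unions $A_j$ of at most $K_j(\varepsilon)$ unit intervals such that
$$
\limsup_j2^{js}\|g_j\|_{L^p(A_j)}=D_\varepsilon(f)\ge D(f).
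$$
For large $j$ we have $\Lambda_j\le\min\{\Lambda_0,r/4\}$ and, by (16), $\|\Lambda_j\phi_{A_j}\|_X\le\delta$. All the data $\mu u_0+\theta\Lambda_j\phi_{A_j}$ then belong to
$$
\mathcal B_\delta=\{v_0\in\mathbb Ru_0+C_c^\infty:\ \|v_0-u_0\|_X\le(1+\|u_0\|_X)\delta\}.
$$
The corresponding maps $\psi_{\mu,\theta}$ are those of Proposition 7 with $\tau=t$. In particular, they are uniformly bi-Lipschitz.

Take the $L^p(A_j)$ norm of (18), with $A=A_j$ and $\Lambda=\Lambda_j$. By Minkowski's inequality, (11) and (15),
$$
(1-\eta)^2\,2^{js}\|g_j\|_{L^p(A_j)}\le\sup_{v_0\in\mathcal B_\delta}\|S_tv_0-S_tu_0\|_B+C\delta+C\eta,
$$
where $C$ is independent of $j,\delta,\eta$. Take the upper limit in $j$, then let $\eta\to0$, and finally let $\delta\to0$. This proves the lower bound in (a) and completes the proof of Theorem 1. ∎

## 7. Proof of Corollary 2

(a) By Theorem 1(c), $Y_k$ is invariant under the flow. By Theorem 1(b), the map $(t,u_0)\mapsto S_tu_0$ is jointly continuous at every point with $u_0\in Y_k$ and $t\in I(u_0)$. Proposition 6(i) and compactness of $I$ give the claim.

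(b) Let $u_0\in Z$. For some $t\ne0$, the restriction of $S_t$ to $Z$ is continuous at $u_0$. Since $\mathbb Ru_0+C_c^\infty\subset Z$, Theorem 1(a) gives $D(u(t))=0$. Theorem 1(c) then gives $D(u_0)=0$.

(c) The inclusions $b^s_{p,\infty}\subset Y_k\subset Y_{k+1}$, and equality when $p=\infty$, follow from the definitions.

For strictness we spread out the blocks of the datum of [11]. Let $\phi$ be a real Schwartz function with $\phi(0)>0$ and spectrum in $[-\frac12,\frac12]$. For $p<\infty$ and $a\ge0$, set
$$
f_a(x)=\sum_{j\ge3}2^{-js}\ell_j^{-1/p}\phi(x/\ell_j)\cos\big(\tfrac{17}{12}2^jx\big),\qquad\ell_j=2^{ajp}.
$$
Define $f_0$ for $p=\infty$ as well, by taking $\ell_j=1$.

The $j$th term has spectrum in $\frac432^j<|\zeta|<\frac322^j$, so it equals $\Delta_jf_a$. It follows that $f_a\in X$ for every $s>1$. For every $d>0$,
$$
\liminf_{\nu\to\infty}\|\phi\cos(\nu\,\cdot)\|_{L^p(-d,d)}>0. \tag{19}
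$$
Hence $\liminf_j2^{js}\|\Delta_jf_a\|_{L^p(-\ell_j,\ell_j)}>0$, and $f_a\notin b^s_{p,\infty}$.

Let $p<\infty$. If $a<1/k$, then $(-\ell_j,\ell_j)$ is covered by $K_j(\varepsilon)$ unit intervals for large $j$, so $D(f_a)>0$. If $a\ge1/k$, then
$$
D_\varepsilon(f_a)\le\|\phi\|_\infty\limsup_j\big(K_j(\varepsilon)/\ell_j\big)^{1/p}\le\|\phi\|_\infty\varepsilon^{1/p}.
$$
Thus $f_a\in Y_k$ if and only if $a\ge1/k$, and all the inclusions are strict.

For every $p$, the space $Y_k$ is a proper closed subspace of $B$. Its complement is therefore open and dense. ∎

## 8. Proof of Theorem 3

**The lower bounds.** Fix $t\in I(u_0)$ and $\rho>0$. Let $g_j=\Delta_ju(t)$, and let $G_j$ be as in (15).

By Proposition 6(iii), the functions
$$
\tau\mapsto U(\tau;u_0)(x)^k,\qquad |u_0(x)|>\rho,
$$
are holomorphic and uniformly bounded on a connected complex neighbourhood of the segment between $0$ and $t$. Their values at $0$ have modulus at least $\rho^k$. Thus Lemma 9 applies to this family on every compact interval $J$ of positive length that is close enough to $t$.

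Put $\psi_\tau=q_\tau\circ q_t^{-1}$ and $A=q_t(\{|u_0|>\rho\})$. For $y=q_t(x)\in A$ we have $\partial_\tau\psi_\tau(y)=U(\tau;u_0)(x)^k$. Apply Lemma 9(b) with $m=1$, $G=G_j$ and $a=g_j(y)$, and take the $L^p(A)$ norm. By (11) and (15),
$$
(1-\eta)2^{js}\|g_j\|_{L^p(A)}\le\big\langle\|u(\tau)-u(t)\|_B+C|\tau-t|\big\rangle_J+C(\eta,J,\rho)\,2^{-j}.
$$
The function being averaged is bounded and lower semicontinuous, hence measurable. Letting $j\to\infty$ and then $\eta\to0$ shows that its mean over every such $J$ is at least $e_\rho(t)$.

The neighbourhood of $t$ and the constant $C$ do not depend on $\rho$, so this mean is at least $e(t)$. Lebesgue's differentiation theorem gives
$$
\|u(\tau)-u(t)\|_B\ge e(t)-C|\tau-t|\qquad\text{for almost every }\tau\text{ near }t.
$$
Both lower bounds now follow from $e(0)=E(u_0)$ and Proposition 8.

If $E(u_0)>0$, these bounds exclude one-sided continuity at every time. They also show that no $t$ satisfies
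$$
\lim_{d\downarrow0}\frac1d\int_t^{t+d}\|u(\tau)-u(t)\|_B\,d\tau=0.
$$
A bounded strongly measurable function has this property at almost every point. So $u$ is not strongly measurable on any interval.

**Openness of $\mathcal G$.** Suppose that
$$
\limsup_j2^{js}\|\Delta_ju_0\|_{L^p(\{|u_0|>\rho\})}=a>0.
$$
If $\|v_0-u_0\|_\infty<\rho/2$, then $\{|u_0|>\rho\}\subset\{|v_0|>\rho/2\}$. If in addition $\|v_0-u_0\|_B<a/2$, then $E(v_0)\ge a/2$.

**Density of $\mathcal G$.** It suffices to approximate a nonzero $u_0$ with $E(u_0)=0$. Choose $\rho>0$ and an interval $J=(x_0-d,x_0+d)$ on which $|u_0|>2\rho$. Then $2^{js}\|\Delta_ju_0\|_{L^p(J)}\to0$.

For small $\lambda\ne0$, the function $v_0=u_0+\lambda f_0(\cdot-x_0)$ satisfies $|v_0|>\rho$ on $J$. By (19), $E(v_0)>0$. ∎

The datum of [11] is $\sum_{j\ge0}2^{-js}\phi(x)\cos(\frac{17}{12}2^jx)$. It is positive at the origin and has the same high-frequency blocks as $f_0$. By (19), it belongs to $\mathcal G$.

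**Remark 10.** One cannot replace $E$ by $D$ in Theorem 3. Consider gCHN with $k$ odd and $s>1+1/p$. Let $\kappa\ne0$ be a real odd Schwartz function with spectrum in $\frac43<|\zeta|<\frac32$, and put
$$
u_0=\sum_{j\ge0}2^{-j(s-1/p)}\kappa(2^j\cdot).
$$
Then $D(u_0)=\|\kappa\|_p>0$, so $S_t$ is discontinuous at $u_0$ for every nonzero $t\in I(u_0)$.

On the other hand, the solution is odd by uniqueness. Hence $\xi(\tau;u_0)$ vanishes at the origin, and $|\xi(\tau;u_0)(y)|\le C|\tau||y|$. Also,
$$
\|y\,\Delta_ju_0'\|_p=2^{-js}\|y\kappa'\|_p\qquad(j\ge0).
$$
Formulas (11) and (12) at $t=0$ now give $\|u(\tau)-u_0\|_B\le C|\tau|$ for small $\tau$.

## References

1. S. Anco, P. L. da Silva, I. L. Freire, *A family of wave-breaking equations generalizing the Camassa–Holm and Novikov equations*, J. Math. Phys. 56 (2015).
2. H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.
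3. A. Cheskidov, R. Shvydkoy, *Ill-posedness of the basic equations of fluid dynamics in Besov spaces*, Proc. Amer. Math. Soc. 138 (2010).
4. R. Danchin, *A note on well-posedness for Camassa–Holm equation*, J. Differential Equations 192 (2003).
5. C. De Lellis, T. Kappeler, P. Topalov, *Low-regularity solutions of the periodic Camassa–Holm equation*, Comm. Partial Differential Equations 32 (2007).
6. O. Glass, F. Sueur, *Smoothness of the flow map for low-regularity solutions of the Camassa–Holm equations*, arXiv:1203.2898.
7. Z. Guo, X. Liu, L. Molinet, Z. Yin, *Ill-posedness of the Camassa–Holm and related equations in the critical space*, arXiv:1805.02377.
8. J. Li, X. Wu, Y. Yu, S. Zhang, *Blow-up and norm inflation phenomena for the generalized Camassa–Holm equation*, arXiv:2611.39322.
9. J. Li, Y. Yu, *Ill-posedness in $B^s_{p,\infty}$ of the Euler equations: Non-continuous dependence*, arXiv:2509.12619.
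10. J. Li, Y. Yu, W. Zhu, *Ill-posedness for the Camassa–Holm and related equations in Besov spaces*, J. Differential Equations 306 (2022), 403–417.
11. J. Li, Y. Yu, W. Zhu, *Sharp ill-posedness for the generalized Camassa–Holm equation in Besov spaces*, arXiv:2111.03540.
12. F. Linares, G. Ponce, T. C. Sideris, *Properties of solutions to the Camassa–Holm equation on the line in a class containing the peakons*, arXiv:1609.06212.
13. M. Magaña, *Continuity of the solution map of some active scalar equations in Hölder and Zygmund spaces*, arXiv:2410.19057.
14. G. Misiołek, T. Yoneda, *Continuity of the solution map of the Euler equations in Hölder spaces and weak norm inflation in Besov spaces*, arXiv:1601.01024.
15. W. Ye, Z. Yin, Y. Guo, *A new result for the local well-posedness of the Camassa–Holm type equations in critical Besov spaces $B^{1+1/p}_{p,1}$, $1\le p<+\infty$*, arXiv:2101.00803.
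16. Y. Yu, J. Li, W. Zhu, *Nonexistence of Hölder continuous solution for the Camassa–Holm equation in Besov spaces*, arXiv:2401.11097.
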